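\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\quad\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Ji[1]{\textup{Ji}(#1)}
\newcommand\set[1]{\{#1\}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\ideal[1]{\mathord\downarrow #1}
\newcommand\cl[1]{\overline{#1}}

\begin{document}
\title[Normal rectangular extensions]{Normal rectangular extensions of planar semimodular lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2014, G.~Cz\'edli proved that every planar semimodular lattice $L$ with more than two elements has a normal rectangular extension, which is unique if $L$ is glued sum indecomposable. We give a short order-theoretic proof of the whole theorem, existence included. In the slim case, the join-irreducible elements of the extension correspond bijectively to those of $L$, and the extension is a grid with some hooks removed; the positions of the hooks can be read off from $L$. The same argument classifies the normal rectangular extensions of decomposable slim semimodular lattices.
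\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, ``lattice'' means a \emph{finite} lattice, and a lattice is \emph{planar} if its Hasse diagram can be drawn without crossings. Many questions about planar semimodular lattices are reduced to rectangular lattices by a theorem of G.~Gr\"atzer and E.~Knapp~\cite{GK3}, which provides rectangular extensions. G.~Cz\'edli~\cite{Cz} singled out the \emph{normal} ones among these extensions, proved their uniqueness, and based his hierarchy of diagrams on this result.

The existence of rectangular extensions has since been given algebraic proofs; see G.~Cz\'edli~\cite{CzFaigle} and \cite{CzLower}. The diagrams have also been revisited; see G.~Gr\"atzer~\cite{Gr}. For the uniqueness theorem, however, we know of no proof other than the original one. That proof uses the left-right relation of planar diagrams, trajectories, the distributivity of certain regions, and the uniqueness of diagrams up to reflection.

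\subsection*{Target}
We prove all five parts of \cite[Theorem 2.2]{Cz} without these tools, and without using any lemma of \cite{Cz}. It is suggested in \cite[Section 2]{Cz} that an induction might shorten the proof, at the price of losing the explicit description of the extension. Our uniqueness proof is not inductive, and it keeps an explicit description.

\subsection*{Outline}
Section~\ref{secmain} states the theorem and a corollary. Section~\ref{secprep} lists the three results that we import and draws some simple consequences. Section~\ref{secproof} contains the proof.

\subsection*{Method}
A slim rectangular lattice $R$ has two natural coordinates. Call an edge \emph{steep} if both coordinates increase along it. Semimodularity shows that the steep edges determine $R$. The top of a steep edge has at least three lower covers, so if $R$ is a normal extension of $L$, then every steep edge lies in $L$. It remains to see that the coordinates can be computed inside $L$; for this, we send each join-irreducible element of $R$ to the least element of $L$ above it. These steps are Lemmas~\ref{lemhooks} and~\ref{lemkey}, and they replace the long proofs of \cite[Lemmas 4.6 and 4.7]{Cz}.

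Several ingredients are borrowed. The coordinates are the join-coordinates of \cite{Cz}, which for rectangular lattices go back to the natural diagrams of G.~Gr\"atzer and E.~Knapp~\cite{GK4}. The word ``steep'' is taken from \cite{Gr}; these edges are called precipitous in \cite{Cz}. Encoding a slim semimodular lattice by marked positions in a grid is the idea of G.~Cz\'edli~\cite{CzMatrix}. Our existence proof uses the one-step extensions of \cite{GK3}, viewed as lowering a join-irreducible element as in \cite{CzLower}. Finally, the reduction to the slim case follows the plan of \cite{Cz}; in particular, Lemma~\ref{lemauto} is a form of \cite[Lemma 4.8(iii)]{Cz} with a shorter proof.

\subsection*{Prerequisites}
Apart from (F1)--(F3) in Section~\ref{secprep}, only the rudiments of lattice theory are needed. Diagrams occur in one proof only, that of Lemma~\ref{lemslimming}.

\section{Normal rectangular extensions}\label{secmain}
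For a lattice $K$, let $\Ji K$ be the ordered set of elements with exactly one lower cover. An element $e$ is \emph{doubly irreducible} if it has exactly one lower cover, $e_*$, and exactly one cover, $e^*$. An \emph{edge} is a pair $x\prec y$. A sublattice of $K$ is \emph{cover-preserving} if its edges are edges of $K$.

Following G.~Cz\'edli and E.\,T.~Schmidt~\cite{CSJH} and \cite{CS2}, we call $K$ \emph{slim} if $\Ji K$ is the union of two chains, and \emph{glued sum indecomposable} if $K$ is not a chain and only $0$ and $1$ are comparable with all of its elements. As in G.~Gr\"atzer and E.~Knapp~\cite{GK3}, a semimodular lattice is \emph{rectangular} if it has a planar diagram in which each of the two boundary chains contains exactly one doubly irreducible element (different from $0$ and $1$), and these two elements are complementary.

\begin{definition}[{G.~Cz\'edli~\cite[Definition 2.1]{Cz}}]
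We call a lattice $R$ a \emph{normal extension} of $L$ if $L$ is a cover-preserving $\set{0,1}$-sublattice of $R$ and
\begin{equation}\tag{N}\label{N}
\parbox{9cm}{whenever an element of $R$ has at least three lower covers in $R$, all of these lower covers belong to $L$.}
\end{equation}
If $R$ is also rectangular, then it is a \emph{normal rectangular extension} of $L$.
\end{definition}

Condition \eqref{N} is the contrapositive of the wording in \cite{Cz}. An isomorphism between two extensions of $L$ is \emph{relative over $L$} if it fixes every element of $L$.

\begin{theorem}[{G.~Cz\'edli~\cite[Theorem 2.2]{Cz}}]\label{thmmain}
Let $L$ be a planar semimodular lattice with $|L|\geq 3$.
\begin{enumeratei}
\item\label{ta} There exists a normal rectangular extension of $L$.
\item\label{tb} The following are equivalent: $L$ is slim; some normal rectangular extension of $L$ is slim; every normal rectangular extension of $L$ is slim.
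\end{enumeratei}
Assume, in addition, that $L$ is glued sum indecomposable.
\begin{enumeratei}
\setcounter{enumi}{2}
\item\label{tc} Any two normal rectangular extensions of $L$ are isomorphic.
\item\label{td} If $L$ is slim, then the isomorphism in \eqref{tc} can be chosen relative over $L$.
\item\label{te} If $L$ is slim, and $R$ and $R'$ are normal rectangular extensions of $L$ and $L'$, respectively, then every isomorphism $\psi\colon L\to L'$ extends to an isomorphism $R\to R'$.
\end{enumeratei}
\end{theorem}

By a \emph{splitting} of a lattice $L$ we mean an unordered partition $\set{U,V}$ of $\Ji L$ into two nonempty chains. Our proof also shows exactly what happens to part \eqref{td} without indecomposability.

\begin{corollary}\label{corclass}
Let $L$ be a slim semimodular lattice with $|L|\geq3$. Up to relative isomorphism over $L$, the normal rectangular extensions of $L$ correspond bijectively to the splittings of $L$.
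\end{corollary}

For example, a chain of length $n\geq2$ has $2^{n-1}-1$ such extensions.

\section{Preparations for the proof of Theorem~\ref{thmmain}}\label{secprep}
Semimodularity means that $x\prec y$ implies $x\vee z\preceq y\vee z$. Equivalently, any two distinct covers of an element have a common cover; see M.~Stern~\cite{Stern}. Hence, cover-preserving sublattices inherit semimodularity. A \emph{covering square} is a set $\set{a,x,y,b}$ with $x\neq y$, $a\prec x\prec b$, and $a\prec y\prec b$; its \emph{bottom} is $a$ and its \emph{top} is $b$.

If $e$ is doubly irreducible, then $x<e$ iff $x\leq e_*$, and $e<x$ iff $e^*\leq x$. Consequently,
\begin{equation}\label{eqirr}
e\vee x=e^*\vee x\quad\text{and}\quad e\wedge x=e_*\wedge x\quad\text{for all }x\text{ incomparable with }e.
\end{equation}
Given $a<b$ with $a\not\prec b$ in a lattice $K$, these rules allow us to \emph{insert} a new doubly irreducible element $e$ with $e_*=a$ and $e^*=b$. We obtain a lattice with $K$ as a $\set{0,1}$-sublattice, and its edges are those of $K$ together with $a\prec e$ and $e\prec b$.

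We import the following standard facts, which are background material in \cite{Cz} as well. A \emph{$4$-cell} of a planar diagram is a bounded face whose boundary is a covering square.
\begin{enumerate}[\quad\upshape(F1)]
\item Slim lattices are planar. In a planar diagram of a slim semimodular lattice, every covering square is a $4$-cell. See G.~Cz\'edli and E.\,T.~Schmidt~\cite[Lemmas 2.2 and 2.3]{CSJH}.
\item A slim semimodular lattice is rectangular iff it has a splitting $\set{C,D}$ such that no element of $C$ is comparable with an element of $D$. See G.~Cz\'edli and E.\,T.~Schmidt~\cite[page 693]{CS2}, and also T.~D\'ek\'any, G.~Gyenizse, and J.~Kulin~\cite{DGK}.
\item The planar diagrams of semimodular lattices are exactly those obtained from planar diagrams of slim semimodular lattices by inserting any number of doubly irreducible elements into $4$-cells, each between the bottom and the top of its cell. See G.~Gr\"atzer and E.~Knapp~\cite{GK1}, or G.~Cz\'edli and G.~Gr\"atzer~\cite{CG}.
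\end{enumerate}

If $L$ is a $\set{0,1}$-sublattice of $K$ and $x\in K$, then $\cl x$ denotes the least element of $L$ that is greater than or equal to $x$. The map $x\mapsto\cl x$ is order-preserving, and
\begin{equation}\label{eqclosure}
x\leq y\iff \cl x\leq y\qquad\text{for }x\in K\text{ and }y\in L.
\end{equation}
For $X\subseteq K$, we write $\cl X=\set{\cl x:x\in X}$.

\begin{lemma}\label{lemslim}
Let $K$ be a lattice such that $\Ji K$ is the union of the chains $U$ and $V$.
\begin{enumeratei}
\item\label{sa} Every cover of an element $a\in K$ is of the form $a\vee p$, where $p$ is the least element of $U\setminus\ideal a$ or of $V\setminus\ideal a$. In particular, $a$ has at most two covers.
\item\label{sb} If $L$ is a $\set{0,1}$-sublattice of $K$, then $\Ji L\subseteq\cl U\cup\cl V$. In particular, $L$ is slim.
\end{enumeratei}
\end{lemma}

\begin{proof}
If $a\prec y$, then some $q\in\Ji K$ is below $y$ but not below $a$; say $q\in U$. The least element $p$ of $U\setminus\ideal a$ satisfies $a<a\vee p\leq a\vee q= y$, which proves \eqref{sa}.

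An element $u\in\Ji L$ is the join of the elements $p\in\Ji K\cap\ideal u$. Since $p\leq\cl p\leq u$, it is also the join of the corresponding elements $\cl p\in L$, so it equals one of them. This proves \eqref{sb}.
\end{proof}

The next definition records what we need of the full slimming sublattices of \cite{GK1} and \cite{CS2}.

\begin{definition}
A slim $\set{0,1}$-sublattice $K^\circ$ of a lattice $K$ is a \emph{slimming} of $K$ if every $e\in K\setminus K^\circ$ is doubly irreducible in $K$, and $e_*$ and $e^*$ are the bottom and the top of a covering square of $K^\circ$. The elements of $K\setminus K^\circ$ are called \emph{eyes}.
\end{definition}

In this situation,
\begin{equation}\label{eqedges}
\parbox{9cm}{the edges of $K$ are the edges of $K^\circ$ together with the edges $e_*\prec e$ and $e\prec e^*$ for the eyes $e$.}
\end{equation}
Indeed, we only have to check that an edge $a\prec b$ of $K^\circ$ is an edge of $K$. Otherwise, $a\prec e<b$ for an eye $e$. Then $a=e_*$ and $e^*\leq b$, so the interval $[a,b]$ of $K^\circ$ contains a covering square, which is impossible.

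\begin{lemma}\label{lemslimming}
Every planar semimodular lattice has a slimming. A lattice is rectangular iff it has a rectangular slimming.
\end{lemma}

\begin{proof}
The first statement follows from (F3). Inserting elements into $4$-cells does not change the boundary chains. Nor does it change which of their elements are doubly irreducible, since only bottoms and tops of cells get new neighbors. So a diagram witnesses rectangularity after the insertions iff it does so before them. By (F3), a rectangular lattice therefore has a rectangular slimming. Conversely, if $K$ has a rectangular slimming, then (F1) and (F3) allow us to put the eyes into a diagram witnessing this, and so $K$ is rectangular.
\end{proof}

\section{Six lemmas and the proof of Theorem~\ref{thmmain}}\label{secproof}

\subsection{Slim lattices}
We begin with existence.

\begin{lemma}\label{lemexist}
Every slim semimodular lattice $L$ with $|L|\geq3$ has a slim normal rectangular extension.
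\end{lemma}

\begin{proof}
Since $|\Ji L|\geq2$, $L$ has a splitting. Let $K$ be a semimodular normal extension of $L$ with a splitting $\set{U,V}$; we start with $K=L$. For $p\in U$, let $p^-$ be the predecessor of $p$ in the chain $U\cup\set0$, and similarly for $p\in V$. If $p^-\prec p$ for all $p\in\Ji K$, then $U\cup\set0$ and $V\cup\set0$ are down-sets of $K$, so $K$ is rectangular by (F2), and we are done.

Otherwise, we may assume that $u^-\not\prec u$ for some $u\in U$. Choose $a,b\in K$ with $u^-\leq a\prec b\prec u$. The least element of $U\setminus\ideal a$ is $u$, and $a\vee u=u$ does not cover $a$. Hence, by Lemma~\ref{lemslim}\eqref{sa}, $b$ is the only cover of $a$. Form $K'$ by inserting a new element $w$ with $w_*=a$ and $w^*=u$.

The only new pair of covers of an element is $\set{b,w}$, and $u$ covers both of its members. So $K'$ is semimodular. The only old element with a new lower cover is $u$, and it now has exactly two lower covers. So $K'$ is a normal extension of $L$. Since $u^-<w<u$, replacing $u$ by $w$ turns $\set{U,V}$ into a splitting of $K'$. This step decreases the sum of the heights of the join-irreducible elements, so the process terminates.
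\end{proof}

Next, let $R$ be a slim rectangular lattice. By (F2), $\Ji R$ is the union of two chains
\[
C=\set{c_1<\dots<c_m}\quad\text{and}\quad D=\set{d_1<\dots<d_n}
\]
with no comparabilities between them. Let $c_0=d_0=0$. Then $\ideal{c_i}=\set{c_0,\dots,c_i}$ and $\ideal{d_j}=\set{d_0,\dots,d_j}$; in particular, $c_{i-1}\prec c_i$ and $d_{j-1}\prec d_j$. For $x\in R$, we let
\[
\ell(x)=|C\cap\ideal x|,\qquad r(x)=|D\cap\ideal x|,\qquad \gamma(x)=\pair{\ell(x)}{r(x)}.
\]
Since $x=c_{\ell(x)}\vee d_{r(x)}$, the map $\gamma$ is an order embedding of $R$ into the grid $\set{0,\dots,m}\times\set{0,\dots,n}$, ordered componentwise. An edge $s\prec t$ of $R$ is \emph{steep} if $\ell(s)<\ell(t)$ and $r(s)<r(t)$. The \emph{hook} of a pair $\pair ij$ consists of the pairs $\pair i{j'}$ with $j'>j$ and the pairs $\pair{i'}j$ with $i'>i$.

\begin{lemma}\label{lemhooks}
With the notation above, the following hold.
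\begin{enumeratei}
\item\label{ha} If $s\prec t$ is steep, then $t$ has at least three lower covers.
\item\label{hb} For $\pair ij$ in the grid, $\ell(c_i\vee d_j)>i$ iff there is a steep edge $s\prec t$ with $\ell(s)=i$ and $r(s)<j$.
\item\label{hc} We obtain $\gamma(R)$ from the grid by removing the hook of $\gamma(s)$ for every steep edge $s\prec t$.
\end{enumeratei}
\end{lemma}

\begin{proof}
To prove \eqref{ha}, let $c=c_{\ell(t)}$ and $d=d_{r(t)}$. Neither of them is below $s$. So they are nonzero, hence incomparable, and their join is $t$. Thus, $t$ has a lower cover above $c$ and a different one above $d$, and neither of these is $s$.

To prove \eqref{hb}, first let $s\prec t$ be steep with $\ell(s)=i$ and $k:=r(s)<j$. Then
\[
t=s\vee d_{k+1}=c_i\vee d_{k+1}\leq c_i\vee d_j,
\]
and so $\ell(c_i\vee d_j)\geq\ell(t)>i$. Conversely, assume that $\ell(c_i\vee d_j)>i$, and take the least $k$ with $\ell(c_i\vee d_k)>i$. Then $1\leq k\leq j$. Let $s=c_i\vee d_{k-1}$ and $t=c_i\vee d_k$. We have $\ell(s)=i<\ell(t)$, so $s\neq t$, and semimodularity gives $s\prec t$. Since $d_k\nleq s$, we also have $r(s)=k-1<r(t)$. This is the required edge.

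Finally, $\pair ij\notin\gamma(R)$ iff $\gamma(c_i\vee d_j)\neq\pair ij$, that is, iff $\ell(c_i\vee d_j)>i$ or $r(c_i\vee d_j)>j$. Hence, \eqref{hc} follows from \eqref{hb} and its symmetric counterpart.
\end{proof}

We now imitate this description inside an arbitrary lattice $L$ with a splitting $\set{U,V}$. For $x\in L$, let
\[
\gamma_{U,V}(x)=\pair{|U\cap\ideal x|}{|V\cap\ideal x|}.
\]
Let $G(L,U,V)$ be the ordered set obtained from $\set{0,\dots,|U|}\times\set{0,\dots,|V|}$ by removing the hook of $\gamma_{U,V}(s)$ for every edge $s\prec t$ of $L$ along which both components of $\gamma_{U,V}$ increase. The following lemma is the heart of the proof.

\begin{lemma}\label{lemkey}
Let $R$ be a slim normal rectangular extension of $L$. With $C$, $D$, and $\gamma$ as above, let $U=\cl C$ and $V=\cl D$. Then $\set{U,V}$ is a splitting of $L$, and $\gamma$ is an isomorphism $R\to G(L,U,V)$ that extends $\gamma_{U,V}$.
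\end{lemma}

\begin{proof}
By Lemma~\ref{lemhooks}\eqref{ha} and \eqref{N},
\begin{equation}\label{eqsteep}
\parbox{9cm}{if $s\prec t$ is steep, then $t$ has at least three lower covers, all of them in $L$; in particular, $s,t\in L$.}
\end{equation}
We claim that $p\mapsto\cl p$ is a bijection $\Ji R\to\Ji L$.

Let $p\in\Ji R$, and suppose that the nonzero element $\cl p$ has two lower covers in $L$. These are lower covers in $R$ as well, so $p<\cl p$. Choose $y\in R$ with $p\leq y\prec\cl p$. Then $y\notin L$, so $y$ is a third lower cover of $\cl p$, contradicting \eqref{N}. Thus, $\cl p\in\Ji L$. The map is surjective by Lemma~\ref{lemslim}\eqref{sb}.

To prove injectivity, suppose that $\cl p=\cl q=u$ for distinct $p,q\in\Ji R$. Let $b$ be the unique lower cover of $u$ in $L$. Then $b\prec u$ in $R$, and $p$ and $q$ are below $u$ but not below $b$. If one of $p$ and $q$ is in $C$ and the other is in $D$, then $b\prec u$ is steep, and \eqref{eqsteep} contradicts $u\in\Ji L$. So, by symmetry, we may assume that $p=c_i$ and $q=c_k$ with $i<k$. Since $\ell(b)<i$,
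\[
c_k\leq u=c_i\vee b=c_i\vee d_{r(b)}.
\]
Lemma~\ref{lemhooks}\eqref{hb} yields a steep edge $s\prec t$ with $\ell(s)=i$. Then $p\leq s$, $q\nleq s$, and $s\in L$ by \eqref{eqsteep}. By \eqref{eqclosure}, this contradicts $\cl p=\cl q$, and the claim is proved.

It follows that $\set{U,V}$ is a splitting of $L$ with $|U|=m$ and $|V|=n$, and \eqref{eqclosure} gives that $\gamma(x)=\gamma_{U,V}(x)$ for all $x\in L$. Hence, by \eqref{eqsteep}, the steep edges of $R$ are exactly those edges of $L$ along which both components of $\gamma_{U,V}$ increase. Therefore, $\gamma(R)=G(L,U,V)$ by Lemma~\ref{lemhooks}\eqref{hc}.
\end{proof}

Indecomposability is needed only to make the splitting unique. The next lemma takes over the role that the uniqueness of diagrams, \cite[Lemma 4.7]{CS2}, plays in \cite{Cz}.

\begin{lemma}\label{lemsplit}
A glued sum indecomposable lattice $L$ has at most one splitting.
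\end{lemma}

\begin{proof}
Define a graph on $\Ji L$ by making incomparable elements adjacent. A splitting is a bipartition of this graph, so it suffices to show that the graph is connected. Let $A$ be the component of an atom $p$, and suppose that $B=\Ji L\setminus A$ is nonempty.

Each $q\in B$ is comparable with all elements of $A$, and $q>p$. If $x,y\in A$ are incomparable and $q>x$, then $q>y$, because $q<y$ would give $x<y$. Since $A$ is connected, it follows that $q\geq z:=\bigvee A$. Every element of $L$ is either a join of elements of $A$ or above an element of $B$, so it is comparable with $z$. As $z\neq0$, we obtain that $z=1$. Thus, $1\in B\subseteq\Ji L$, and the lower cover of $1$ is comparable with every element. This lower cover must then be $0$, so $L$ is a chain, a contradiction.
\end{proof}

\subsection{Putting the eyes back}
Two more lemmas reduce the general case to the slim one.

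\begin{lemma}\label{lemreduce}
Let $R$ be a normal rectangular extension of $L$, let $R^\circ$ be a rectangular slimming of $R$, and let $L^\circ=L\cap R^\circ$. Then $L^\circ$ is a slimming of $L$, we have $R\setminus R^\circ=L\setminus L^\circ$, and $R^\circ$ is a normal rectangular extension of $L^\circ$. If $L$ is glued sum indecomposable, then so is $L^\circ$.
\end{lemma}

\begin{proof}
Let $e$ be an eye of $R$, with covering square $\set{e_*,x,y,e^*}$ in $R^\circ$. By \eqref{eqedges}, $e$, $x$, and $y$ are three lower covers of $e^*$ in $R$, so they belong to $L$ by \eqref{N}. Hence, $R\setminus R^\circ=L\setminus L^\circ$, the whole square lies in $L^\circ$, and $e$ is doubly irreducible in $L$ with the same $e_*$ and $e^*$. Since $L^\circ$ is slim by Lemma~\ref{lemslim}\eqref{sb}, it is a slimming of $L$.

By \eqref{eqedges}, the edges of $L^\circ$ are edges of $L$, hence of $R$, and hence of $R^\circ$. As the edges of $R^\circ$ are edges of $R$, condition \eqref{N} passes from $L\subseteq R$ to $L^\circ\subseteq R^\circ$.

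Finally, an element comparable with both $x$ and $y$ is below $x\wedge y=e_*$ or above $x\vee y=e^*$, so it is comparable with $e$. Thus, an element comparable with all elements of $L^\circ$ is comparable with all elements of $L$. This implies the last statement.
\end{proof}

\begin{lemma}\label{lemauto}
If $L_1^\circ$ and $L_2^\circ$ are slimmings of a lattice $L$, then $\pi(L_1^\circ)=L_2^\circ$ for some automorphism $\pi$ of $L$.
\end{lemma}

\begin{proof}
Let $a\in L$ have $k\geq3$ covers, and let $T_a$ be the set of its doubly irreducible covers. Fix $i\in\set{1,2}$. The element $a$ is not an eye, and it has at most two covers in $L_i^\circ$ by Lemma~\ref{lemslim}\eqref{sa}. So it is covered by an eye, and therefore it has exactly two covers, $x$ and $y$, in $L_i^\circ$. The other $k-2$ covers of $a$ are eyes, and $x\vee y$ covers all $k$ covers of $a$.

Hence, the elements of $T_a$ have the same lower cover and the same cover, and every permutation of $T_a$, extended by the identity, is an automorphism of $L$. Choose one that takes the $k-2$ elements of $T_a\setminus L_1^\circ$ to the $k-2$ elements of $T_a\setminus L_2^\circ$. The sets $T_a$ are pairwise disjoint, and every eye of either slimming lies in one of them. So the product of the chosen permutations is a suitable $\pi$.
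\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
To prove \eqref{ta}, take a slimming $L^\circ$ of $L$ by Lemma~\ref{lemslimming}. It is semimodular by \eqref{eqedges}. Also, $|L^\circ|\geq3$, since $L^\circ$ either equals $L$ or contains a covering square. By Lemma~\ref{lemexist}, $L^\circ$ has a slim normal rectangular extension $R^\circ$, and we may assume that $R^\circ\cap L=L^\circ$. Form $R$ by inserting each eye $e$ of $L$ into $R^\circ$, between $e_*$ and $e^*$. The covering squares of $L^\circ$ are covering squares of $R^\circ$, so $R^\circ$ is a slimming of $R$, and $R$ is rectangular by Lemma~\ref{lemslimming}. By \eqref{eqirr} and \eqref{eqedges}, $L$ is a cover-preserving $\set{0,1}$-sublattice of $R$.

To verify \eqref{N}, we only need to consider the elements $e^*$, where $e$ is an eye, because no other element of $R^\circ$ gets a new lower cover. Such an element has two lower covers in $L^\circ$. So, by \eqref{N} for $L^\circ\subseteq R^\circ$, it has no lower cover in $R^\circ\setminus L^\circ$. Hence, all of its lower covers in $R$ belong to $L$. This proves \eqref{ta}.

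Next, let $R$ be any normal rectangular extension of $L$. If $R$ is slim, then so is $L$ by Lemma~\ref{lemslim}\eqref{sb}. Conversely, let $L$ be slim, and choose $R^\circ$ and $L^\circ$ as in Lemma~\ref{lemreduce}; this is possible by Lemma~\ref{lemslimming}. If $e$ were an eye of $L$, then $e_*$ would have three covers in $L$, contradicting Lemma~\ref{lemslim}\eqref{sa}. Hence, $R\setminus R^\circ=L\setminus L^\circ=\varnothing$, and $R$ is slim. Together with \eqref{ta}, this proves \eqref{tb}.

In \eqref{te}, both $R$ and $R'$ are slim by \eqref{tb}. Lemma~\ref{lemkey} gives isomorphisms
\[
\gamma\colon R\to G(L,U,V)\quad\text{and}\quad\gamma'\colon R'\to G(L',U',V')
\]
that extend $\gamma_{U,V}$ and $\gamma_{U',V'}$, respectively. By Lemma~\ref{lemsplit}, $\set{\psi(U),\psi(V)}=\set{U',V'}$. After interchanging the names of the two chains of $\Ji{R'}$ if necessary, we have $\psi(U)=U'$ and $\psi(V)=V'$. Then $\gamma_{U',V'}\circ\psi=\gamma_{U,V}$ and $G(L',U',V')=G(L,U,V)$. Thus, $(\gamma')^{-1}\circ\gamma$ is an isomorphism $R\to R'$ extending $\psi$. This proves \eqref{te}, and \eqref{td} is the particular case where $\psi$ is the identity map.

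Finally, to prove \eqref{tc}, let $R_1$ and $R_2$ be normal rectangular extensions of $L$. For $i\in\set{1,2}$, choose $R_i^\circ$ and $L_i^\circ$ as in Lemma~\ref{lemreduce}. By Lemma~\ref{lemauto}, an automorphism $\pi$ of $L$ maps $L_1^\circ$ onto $L_2^\circ$. Since $L_1^\circ$ is slim, semimodular, and glued sum indecomposable, \eqref{te} extends the restriction of $\pi$ to $L_1^\circ$ to an isomorphism $\varphi\colon R_1^\circ\to R_2^\circ$. As $R_i$ is the disjoint union of $R_i^\circ$ and $L\setminus L_i^\circ$, the maps $\varphi$ and $\pi$ together define a bijection $R_1\to R_2$. By \eqref{eqedges}, every edge of $R_i$ is an edge of $R_i^\circ$ or of $L$. Hence, this bijection and its inverse preserve edges, and so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corclass}]
Every normal rectangular extension $R$ of $L$ is slim by Theorem~\ref{thmmain}\eqref{tb}. Assign to $R$ the splitting $\set{\cl C,\cl D}$ from Lemma~\ref{lemkey}. A relative isomorphism over $L$ preserves the pair $\set{C,D}$ and commutes with $x\mapsto\cl x$, so it does not change this splitting. Conversely, two extensions with the same splitting are relatively isomorphic over $L$ by Lemma~\ref{lemkey}. Finally, the process in the proof of Lemma~\ref{lemexist} can start from any splitting of $L$. Each of its steps replaces an element $u$ by an element $w$ with $\cl w=\cl u$, so the splitting assigned to the resulting extension is the one we started from.
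\end{proof}

\end{document}
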